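\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=6.2in,textheight=9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prob}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title{\large\textbf{Unique determination of variable order and density in a fractional diffusion equation from one-point boundary data}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the recovery of the coefficients in $\rho(x)\partial_t^{\alpha(x)}u=u_{xx}$ from one boundary input and the flux at the same endpoint. When the density $\rho$ is known, these data determine any piecewise Lipschitz order with $\sup\alpha<3\inf\alpha$. When $\sup\alpha<\frac32\inf\alpha$, they determine the order and the density together. Earlier results with one-point data required the candidate orders to be pointwise comparable. The theorem extends to radial media in a ball. The proof continues the Laplace transform of the flux past its poles and applies a blow-up argument where two media first differ.
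\end{abstract}

\section{Introduction}

\subsection{Mathematical statement}
This article concerns a fractional diffusion equation whose order changes from point to point. The model is
\begin{equation}\label{ibvp}
\left\{
\begin{alignedat}{2}
\rho(x)\partial_t^{\alpha(x)}u-\partial_x^2u&=0,&\quad&(x,t)\in(0,1)\times(0,\infty),\\
u(x,0)&=0,&&x\in(0,1),\\
u(0,t)=b(t),\quad u(1,t)&=0,&&t\in(0,\infty).
\end{alignedat}\right.
\end{equation}
Here $\partial_t^\alpha=I^{\lceil\alpha\rceil-\alpha}\partial_t^{\lceil\alpha\rceil}$ is the Djrbashyan--Caputo derivative, and $I^\beta$ is the Riemann--Liouville integral. We allow $0<\alpha(x)<2$, and add the condition $\partial_tu(x,0)=0$ where $\alpha(x)>1$. As in \cite{KSY}, the solution is defined through its Laplace transform in time, which must satisfy
\begin{equation}\label{lap}
\partial_x^2\hat u=\rho(x)s^{\alpha(x)}\hat u,\qquad \hat u(0,s)=\hat b(s),\quad \hat u(1,s)=0,\qquad s>0.
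\end{equation}

\begin{prob}\label{problem}
Fix one input $b$ and a time $T>0$. Does the flux
$$\partial_xu(0,t),\quad t\in(0,T),$$
determine the function $\alpha$? Does it determine $\alpha$ and $\rho$ simultaneously?
\end{prob}

If $\alpha$ is constant, then $s^\alpha$ is a spectral parameter and inverse Sturm--Liouville theory applies. If $\alpha$ varies, no change of the variable $s$ makes \eqref{lap} a linear spectral problem. This is the main difficulty.

\subsection{Background and literature}
Orders $\alpha(x)\in(0,1)$ arise from random walks whose waiting time law depends on the position \cite{CGS}. For $\alpha(x)\in(1,2)$, equation \eqref{ibvp} governs the stress in a rod of uniform mass density with the constant-$Q$ attenuation law \cite{Kj}. The pair $(\rho,\alpha)$ then encodes the wave speed and the quality factor.

The recovery of a constant order is well understood. In \cite{CNYY} it is determined together with a diffusion coefficient on an interval. Li and Zhang \cite{LZ} determine it together with a source on the disc, from the flux at two boundary points.

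For a variable order, Kian, Soccorsi and Yamamoto \cite{KSY} proved uniqueness in dimension $d\ge2$ from infinitely many boundary inputs. Ikehata and Kian \cite{IK} obtained geometric information on the order by the enclosure method. The closest work is that of Hong, Jin and Kian, who use a single input. They treat piecewise constant orders on an interval in \cite{HJK1}, and measurable orders in dimensions two and three in \cite{HJK2}. Both papers use the flux at one point. To identify the whole function $\alpha$, both require a monotonicity condition between the two candidates, such as $\alpha_1\ge\alpha_2$ everywhere. In \cite{HJK3} this condition is removed for $d\ge2$, using the flux on the whole boundary, when the unknown part of the order is piecewise constant on balls or on suitable polytopes. The standing hypothesis in this line of work is $\sup\alpha<2\inf\alpha$.

As far as we know, Problem \ref{problem} has remained open for general orders, even for smooth $\alpha$ and $\rho\equiv1$.

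\subsection{Main result and outline}
We answer Problem \ref{problem} positively in the following class.

\begin{assumption}\label{ass}\hfill
\begin{itemize}
\item[(a)] There is a partition $0=x_0<\dots<x_L=1$ such that $\alpha$ and $\rho$ are Lipschitz on each $[x_{l-1},x_l)$. Moreover $\inf\rho>0$ and $0<\inf\alpha\le\sup\alpha<2$.
\item[(b)] $b\in C^2[0,\infty)$, $b(0)=b'(0)=0$, $b''$ has at most polynomial growth, and $b\not\equiv0$ on $(0,T)$.
\end{itemize}
\end{assumption}

The partition is not assumed to be known.

\begin{theorem}\label{main}
Let $(\alpha_1,\rho_1)$, $(\alpha_2,\rho_2)$ and $b$ satisfy Assumption \ref{ass}, and let $u_1,u_2$ be the corresponding solutions of \eqref{ibvp}. Suppose that one of the following holds:
\begin{itemize}
\item[\rm(A)] $\rho_1=\rho_2$, and $\sup\alpha_j<3\inf\alpha_j$ for $j=1,2$;
\item[\rm(B)] $\sup\alpha_j<\frac32\inf\alpha_j$ for $j=1,2$.
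\end{itemize}
If $\partial_xu_1(0,t)=\partial_xu_2(0,t)$ for $t\in(0,T)$, then $\alpha_1=\alpha_2$ and $\rho_1=\rho_2$ on $[0,1)$.
\end{theorem}

Case (A) includes the whole range $\sup\alpha<2\inf\alpha$. In case (B), one time trace determines two functions.

\begin{coro}\label{ball}
Let $\Omega$ be the unit ball of $\mathbb R^d$, $d\ge2$, and let $z\in\partial\Omega$. Suppose that Assumption \ref{ass} and one of {\rm(A)}, {\rm(B)} hold. Let $u_j$ solve $\rho_j(|x|)\partial_t^{\alpha_j(|x|)}u_j=\Delta u_j$ in $\Omega$, with zero initial data and $u_j=b(t)$ on $\partial\Omega$. If the normal derivatives of $u_1$ and $u_2$ at $z$ agree on $(0,T)$, then $\alpha_1=\alpha_2$ and $\rho_1=\rho_2$.
\end{coro}

Our starting idea comes from \cite{LZ}. There the Laplace transform of the flux is continued beyond its half-plane of convergence to the poles on the ray $\arg s=\pi/\alpha$, which reveal the order. A Liouville argument isolates the first time at which two sets of unknowns differ. We follow the same plan with position in place of time. The poles may now spread over a sector, so we continue past that sector and compare the values on its two sides.

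Several other ingredients have precedents. Continuation to further sheets of $s^\alpha$ is used for a constant order in \cite{JK}. The entire function in \eqref{Wdef} is modelled on Bennewitz's proof of the Borg--Marchenko theorem \cite{Be}. The use of Carleman weights for coefficient problems goes back to \cite{BK}, and our blow-up follows the pattern of Simon's proof of the Schauder estimates \cite{Si}.

Section 2 treats the direct problem and the asymptotics of \eqref{lap}. In Section 3 we encode the equality of the data in an entire function, estimate this function at a suitable point and scale, and prove Theorem \ref{main} and Corollary \ref{ball}. Section 4 states what remains open.

\section{Preliminaries}

\subsection{Two classical tools}

\begin{lem}[\cite{Ti}]\label{titch}
If $v_1,v_2\in L^1(0,T)$ and $v_1*v_2=0$ on $(0,T)$, then $v_j=0$ a.e.\ on $(0,T_j)$ for some $T_1,T_2\in[0,T]$ with $T_1+T_2\ge T$.
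\end{lem}

We use the Phragm\'en--Lindel\"of principle in the following form.

\begin{lem}\label{PL}
Let $\vartheta,\tau_0>0$ with $\vartheta\tau_0<\pi/2$, and let $S$ be a closed horizontal half-strip of width $2\tau_0$, unbounded to the right. Let $v$ be entire, with $\log|v|\le A'e^{\vartheta\re\xi}$ on $S$ for some $A'$. If $A,\varepsilon\ge0$ and
$$\log|v(\xi)|\le A(1+|\re\xi|)+\varepsilon e^{\vartheta\re\xi}\quad\text{on }\partial S,$$
then the same bound holds on $S$, with the right side multiplied by a constant depending only on $\vartheta$ and $\tau_0$.
\end{lem}
\begin{proof}
Translate vertically so that $|\im\xi|\le\tau_0$ on $S$. The harmonic functions $1+\log(|\cosh\vartheta\xi|/\cos\vartheta\tau_0)$ and $\re e^{\vartheta\xi}$ are comparable there to $1+|\re\xi|$ and $e^{\vartheta\re\xi}$. Subtract suitable multiples of them from $\log|v|$, and also subtract $\varepsilon'\re e^{\vartheta'\xi}$ with $\vartheta<\vartheta'<\pi/(2\tau_0)$. Apply the maximum principle and let $\varepsilon'\downarrow0$.
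\end{proof}

\subsection{The direct problem}
We write $s=e^\zeta$, $\zeta=\sigma+i\tau\in\mathbb C$, and $V(x,\zeta)=\rho(x)e^{\zeta\alpha(x)}$. Primes on functions of $x$ denote $\partial_x$. Let $\psi(x,\zeta)$ solve
\begin{equation}\label{ode}
\psi''=V\psi,\qquad \psi(1)=0,\quad\psi'(1)=-1.
\end{equation}
Both $\psi$ and $\psi'$ are entire in $\zeta$. Put $m=-\psi'/\psi$ and $U=\psi/\psi(0,\cdot)$.

\begin{lem}\label{direct}
The solution of \eqref{ibvp} is $u=b''*\mathcal K$, where $\mathcal K:(0,\infty)\to H^2(0,1)$ is analytic, is integrable near $0$, and has Laplace transform $s^{-2}U(\cdot,\log s)$.
\end{lem}
\begin{proof}
Fix $\theta\in(\pi/2,\pi)$ with $\theta\sup\alpha<\pi$, and let $|\tau|\le\theta$. The number $1$ and all values of $V(\cdot,\zeta)$ lie in one sector of opening $\theta\sup\alpha$. Hence
$$\Big|\int_0^1\big(|v'|^2+V|v|^2\big)\,dx\Big|\ge c\int_0^1\big(|v'|^2+|V||v|^2\big)\,dx,\quad v\in H_0^1(0,1).$$
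In particular $\psi(0,\zeta)\ne0$. The function $v=U-(1-x)$ solves $-v''+Vv=-V(1-x)$, so $\int|V||v|^2\le C\int|V|$. It follows that $\|U''\|_{L^2}\le C\sup|V|$ and $\|U\|_{H^2}\le C(1+|s|^{\sup\alpha})$. Set
$$\mathcal K(t)=\frac1{2\pi i}\int e^{st}s^{-2}U(\cdot,\log s)\,ds,$$
along the boundary of $\{|\arg s|<\theta,\ |s|>\epsilon\}$, oriented upwards. This is independent of $\epsilon>0$ and analytic in $t>0$. Taking $\epsilon=1/t$ gives $\|\mathcal K(t)\|_{H^2}\le C(t+t^{1-\sup\alpha})$. Fubini's theorem and Cauchy's formula give the stated Laplace transform. Thus the transform of $b''*\mathcal K$ is $\hat bU$, the unique solution of \eqref{lap}.
\end{proof}

\subsection{Asymptotics on regular lines}
Let $0<\alpha_-\le\alpha\le\alpha_+<2$. We call $\tau\in\mathbb R$ \emph{regular} if
$$|\tau|<\pi/\alpha_+\qquad\text{or}\qquad\pi/\alpha_-<|\tau|<3\pi/\alpha_+.$$
The second range is nonempty exactly when $\alpha_+<3\alpha_-$. For regular $\tau$ put
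$$\kappa(x,\zeta)=\pm\rho(x)^{1/2}e^{\zeta\alpha(x)/2},$$
with the sign $+$ in the first range and $-$ in the second. Then $\kappa^2=V$. For $\sigma\ge1$, on each interval of the partition,
\begin{equation}\label{kappa}
\re\kappa\ge c|\kappa|,\qquad ce^{\sigma\alpha_-/2}\le|\kappa|\le Ce^{\sigma},\qquad|\kappa'|\le C\sigma|\kappa|.
\end{equation}

\begin{lem}\label{wkb}
Fix a regular $\tau$ and an interval $[\hat x,\hat x+\delta_0]\subset[x_{l-1},x_l)$. Let $\varphi''=V\varphi$, $\varphi(\hat x)=1$, $\varphi'(\hat x)=\kappa(\hat x)$, and put $n=\varphi'/\varphi$. For large $\sigma$, neither $\psi$ nor $\varphi$ vanishes on this interval, and there
$$|m-\kappa|+|n-\kappa|\le C\sigma.$$
\end{lem}
\begin{proof}
On each interval of the partition, $\Gamma=(\kappa\psi+\psi')/(\kappa\psi-\psi')$ satisfies
$$\Gamma'=2\kappa\Gamma+\frac{\kappa'}{2\kappa}(1-\Gamma^2),\qquad m=\kappa\,\frac{1-\Gamma}{1+\Gamma}.$$
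Suppose $|\Gamma(x_l-)|\le2$, and integrate to the left. As long as $|\Gamma|\le3$,
$$|\Gamma(x)|\le|\Gamma(x_l-)|\,e^{-2c\int_x^{x_l}|\kappa|}+C\sigma\int_x^{x_l}e^{-2c\int_x^y|\kappa|}\,dy.$$
For large $\sigma$, \eqref{kappa} gives $|\kappa(x)|\le|\kappa(y)|e^{c\int_x^y|\kappa|}$. So the last term is at most $C\sigma/|\kappa(x)|=o(1)$, and the estimate persists on all of $[x_{l-1},x_l)$. At a fixed distance from $x_l$ it yields $|\Gamma|\le C\sigma/|\kappa|$. Hence $\psi\neq0$ and $|m-\kappa|\le C\sigma$ there.

We verify $|\Gamma(x_l-)|\le2$ by downward induction. At $x_L=1$ we have $\Gamma=-1$. At an interior $x_l$, the previous step gives $m(x_l)=\kappa(x_l+)(1+o(1))$. The ratio $\kappa(x_l+)/\kappa(x_l-)$ tends to $0$ or $\infty$ if $\alpha$ jumps, and is a positive constant otherwise. In each case $|\Gamma(x_l-)|\le1+o(1)$.

For $n$, reverse the direction of $x$ and start from $\Gamma=0$ at $\hat x$.
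\end{proof}

\section{Uniqueness theorem}
In this section the hypotheses of Theorem \ref{main} hold, including the equality of the fluxes. The index $j=1,2$ marks objects belonging to $(\alpha_j,\rho_j)$.

\subsection{Measurement representation}

\begin{lem}\label{data}
We have $(\psi_1\psi_2'-\psi_1'\psi_2)(0,\zeta)=0$ for all $\zeta\in\mathbb C$, and $\inf\alpha_1=\inf\alpha_2$.
\end{lem}
\begin{proof}
Since $b''\not\equiv0$ on $(0,T)$, Lemmas \ref{titch} and \ref{direct} show that $\partial_x\mathcal K_1=\partial_x\mathcal K_2$ at $x=0$ for small $t$. By analyticity this holds for all $t>0$. Hence $m_1(0,\sigma)=m_2(0,\sigma)$ for real $\sigma$. The Wronskian is entire in $\zeta$, so it vanishes identically.

Integration by parts gives $m_j(0,\sigma)-1=\int_0^1(1-x)V_jU_j\,dx$. For $\sigma\le0$, \eqref{ode} gives $1-x\le\psi_j\le C(1-x)$. Therefore $\sigma^{-1}\log(m_j(0,\sigma)-1)\to\inf\alpha_j$ as $\sigma\to-\infty$.
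\end{proof}

Set $\alpha_-=\inf\alpha_j$ and $\alpha_+=\max_j\sup\alpha_j$. Then $\alpha_+<3\alpha_-$ in case (A), and $\alpha_+<\frac32\alpha_-$ in case (B).

\emph{From now on we suppose that the two pairs of coefficients differ}, and seek a contradiction. Let $\hat x\in[0,1)$ be the largest number such that they agree on $[0,\hat x)$. The Wronskian of $\psi_1,\psi_2$ is constant on $[0,\hat x]$, so it vanishes at $\hat x$. Move the origin to $\hat x$, and take $\delta_0>0$ so small that Lemma \ref{wkb} applies to both pairs on $[0,\delta_0]$.

On every regular line we then have $m_1(0,\zeta)=m_2(0,\zeta)$ for large $\sigma$. For $\tau=0$ this gives $\kappa_1(0,\sigma)-\kappa_2(0,\sigma)=O(\sigma)$, which forces $\alpha_1(0)=\alpha_2(0)=:a$ and $\rho_1(0)=\rho_2(0)$. Thus the Lipschitz functions
$$f=\alpha_1-\alpha_2,\qquad g=\log(\rho_1/\rho_2)$$
satisfy
\begin{equation}\label{contra}
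f(0)=g(0)=0,\qquad (f,g)\not\equiv(0,0)\ \text{on }[0,\epsilon]\ \text{for every }\epsilon\in(0,\delta_0].
\end{equation}

Only finitely many lines will be used. Choose $\tau_0,\tau_1$ with
$$\pi/\alpha_-<\tau_1<3\tau_0<3\pi/\alpha_+,\qquad\text{and}\quad\tau_1=2\pi/a\ \text{ in case (B)}.$$
This is possible by the bounds on $\alpha_+/\alpha_-$. All elements of $\mathcal T=\{0,\pm\tau_0,\pm\tau_1,\pm3\tau_0\}$ are regular. Put
$$\mathcal R=\{\sigma+i\tau:\sigma\ge\sigma_0,\ \tau\in\mathcal T\},$$
with $\sigma_0\ge1$ large and fixed. We have $m_j'=m_j^2-V_j$ and $n_j'=V_j-n_j^2$. By Lemma \ref{wkb}, every sum $p$ of two of the functions $m_j,n_j$ therefore satisfies
\begin{equation}\label{p}
\re p\ge c|p|,\qquad|p|\ge1,\qquad|p'|\le C\sigma|p|\qquad\text{on }[0,\delta_0]\times\mathcal R.
\end{equation}
Define
$$\mu=m_1-m_2,\quad\nu=n_1-n_2,\quad P_j=m_j+n_j,\quad\Theta=\int_0^x\nu,\quad Q=\int_0^x(V_1-V_2).$$
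For $\zeta\in\mathcal R$,
\begin{equation}\label{munu}
\mu'=(m_1+m_2)\mu-Q',\qquad\nu'=-(n_1+n_2)\nu+Q',\qquad\mu(0)=\nu(0)=0.
\end{equation}
For all $\zeta$,
\begin{equation}\label{B}
Q'=(g+\zeta f)B,\quad B=\int_0^1V_2e^{\theta(g+\zeta f)}d\theta,\quad|B|+|B'|\le C(1+|\zeta|)\max_j|V_j|.
\end{equation}

The function $\mu$ may have poles between the regular lines, so we replace it by an entire function. Let $\mathsf C_j,\mathsf S_j$ solve $v''=V_jv$ with Cauchy data $(1,0)$ and $(0,1)$ at $x=0$, and set
\begin{equation}\label{Wdef}
W(x,\zeta)=\partial_x(\mathsf S_1\mathsf C_2-\mathsf C_1\mathsf S_2).
\end{equation}

\begin{lem}\label{rep}
On $[0,\delta_0]\times\mathcal R$,
\begin{equation}\label{W}
W=\frac{e^{\Theta}\nu}{P_2}+\frac{e^{-\Theta}\mu}{P_1}+(n_2-m_2)\Big[\frac{2\sinh\Theta}{P_2}+\frac{e^{-\Theta}(\mu+\nu)}{P_1P_2}\Big].
\end{equation}
\end{lem}
\begin{proof}
Rescale $\psi_j$ so that $\psi_j(0)=1$. Then $\psi_1,\psi_2$ have the same Cauchy data at $0$, and so do $\varphi_1,\varphi_2$. Expanding in $\mathsf C_j,\mathsf S_j$ gives
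$$\varphi_1\psi_2-\psi_1\varphi_2=P_1(0)(\mathsf S_1\mathsf C_2-\mathsf C_1\mathsf S_2).$$
Both Wronskians $\varphi_j\psi_jP_j$ equal $P_1(0)$, and $\varphi_1/\varphi_2=e^\Theta$. Differentiation yields
$$W=(n_1-m_2)e^\Theta/P_2-(n_2-m_1)e^{-\Theta}/P_1.$$
This is \eqref{W}, because $P_1-P_2=\mu+\nu$.
\end{proof}

\subsection{Choice of a point and a scale}
Let $\beta=\re(\kappa_1+\kappa_2)$. By \eqref{kappa}, $|\beta'|\le C_1\sigma\beta$ on $[0,\delta_0]\times\mathcal R$ for some $C_1>0$. Put $K=4C_1/\alpha_-$ and $\delta=\min\{\delta_0,1/(2K)\}$. For a large parameter $\Lambda$ define
$$\lambda(x)=e^{\Lambda(1-Kx)},\qquad\Phi(x)=\int_0^x\lambda.$$
Below, $\Lambda$ is always sufficiently large, limits refer to $\Lambda\to\infty$, and constants do not depend on $\Lambda$, $\zeta$ or $x$.

For an interval $I\subset[0,\delta]$ with midpoint $x_I$ and half-length $h_I>0$, define $\sigma_I$ and $\omega(I)$ by
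$$V_1(x_I,\sigma_I)=h_I^{-2},\qquad\omega(I)=\Big|\int_If\Big|+\Big|\int_I(g+\sigma_If)\Big|.$$
Call $I$ \emph{admissible} if $h_I\lambda(x_I)\le1$. Then $h_I\le e^{-\Lambda/2}$, and $\sigma_I$ is comparable to $\log(1/h_I)$. Let
$$N=\max_{I\text{ admissible}}e^{-\Phi(x_I)}h_I^{-1/4}\omega(I).$$
This is positive by \eqref{contra}. It is attained because $\omega(I)\le C\sigma_Ih_I$. Fix a maximizer, and denote its $x_I,h_I,\sigma_I,\omega(I)$ by $x_*,h,\sigma_*,\eta$. Put
$$E=Ne^{\Phi(x_*)}=\eta h^{-1/4},\qquad\ell=h\lambda(x_*)\in(0,1],\qquad a_*=\alpha_1(x_*).$$

\begin{lem}\label{scale}\hfill
\begin{itemize}
\item[(a)] $x_*\to0$ and $Ne^{\Phi(\delta)}\ge1$.
\item[(b)] For $x\in[0,\delta]$ we have $|\int_0^xf|+|\int_0^xg|\le CNe^{\Phi(x)}$, and for all $\zeta\in\mathbb C$,
\begin{equation}\label{Q}
|Q(x,\zeta)|\le C(1+|\zeta|)^2Ne^{\Phi(x)}\max_j\max_{[0,x]}|V_j|.
\end{equation}
\item[(c)] $E\le C\sigma_*^2h^{3/2}$ and $|f(x_*)|+|g(x_*)|\le C\sigma_*h^{3/4}$.
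\end{itemize}
\end{lem}
\begin{proof}
For (a), fix $\epsilon\in(0,\delta/2)$ and a point of $(0,\epsilon)$ where $(f,g)\ne(0,0)$. The interval of half-length $e^{-\Lambda}$ centred there is admissible and has $\omega(I)\ge c_\epsilon e^{-\Lambda}/\Lambda$. So $N\ge e^{-\Phi(\epsilon)-\Lambda}$ for large $\Lambda$. Since $\Phi(2\epsilon)-\Phi(\epsilon)\ge\epsilon e^{\Lambda/2}$, we get $Ne^{\Phi(2\epsilon)}\to\infty$. On the other hand $Ne^{\Phi(x_*)}=E\le C$. Both claims follow.

For (b), cut $[0,x]$ at the points where $\Phi(x)-\Phi$ is an integer. Each piece $I$ is admissible, since $\lambda$ decreases and its integral over the left half of $I$ is at most $1$. Hence
$$\Big|\int_If\Big|+\Big|\int_Ig\Big|\le(1+\sigma_I)h_I^{1/4}Ne^{\Phi(x_I)}\le CNe^{\Phi(x_I)}.$$
Summing a geometric series gives the first bound. Then \eqref{Q} follows from \eqref{B} by one integration by parts.

For (c), let $L_0>0$ be a Lipschitz constant of $f$. Since $f(0)=0$, the interval $[x_*-|f(x_*)|/L_0,x_*]$ lies in $[0,x_*]$. The integral of $f$ over it has modulus at least $f(x_*)^2/(2L_0)$. The same argument applies to $g$, so (b) gives $|f(x_*)|+|g(x_*)|\le C\sqrt E$. Consequently $\eta\le C\sigma_*h(\sqrt E+h)$, that is, $E\le C\sigma_*h^{3/4}(\sqrt E+h)$. This implies (c).
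\end{proof}

We now rescale by $x=x_*+hy$, $|y|\le Y:=h^{-1/3}$. Extend $f,g$ by zero to $x<0$ and set
$$H_0(y)=\frac1\eta\int_{x_*}^{x_*+hy}(g+\sigma_*f),\qquad H_1(y)=\frac1\eta\int_{x_*}^{x_*+hy}f.$$
Since $\Lambda\le2\log(1/h)$, we have, uniformly for $|y|\le Y$,
\begin{equation}\label{linear}
\lambda(x_*+hy)\le2\lambda(x_*),\qquad\Phi(x_*+hy)-\Phi(x_*)=\ell y+O(\Lambda h^{1/3})=\ell y+o(1).
\end{equation}

\begin{lem}\label{compact}
For $r=0,1$ and $y,y'\in[-Y,Y]$ with $|y-y'|\le1$,
\begin{equation}\label{holder}
|H_r(y)-H_r(y')|\le Ce^{\ell y}|y-y'|^{1/5}.
\end{equation}
Along a sequence $\Lambda\to\infty$ we have $\ell\to\ell_\infty\in[0,1]$, and $H_r(y)-H_r(-y)\to D_r(y)$ locally uniformly on $[0,\infty)$. The limits satisfy
\begin{equation}\label{normal}
|D_0(1)|+|D_1(1)|=1,\qquad|D_r(y)|\le C(1+y)e^{\ell_\infty y}.
\end{equation}
If $\ell_\infty=0$, then $|D_r(y)|\le C(1+y)^{1/2}$. In case {\rm(A)}, $D_1=0$.
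\end{lem}
\begin{proof}
Let $I$ be admissible, with $x_I=x_*+hy$, $|y|\le Y$ and $h_I=\theta h$. Then $|\sigma_I-\sigma_*|\le C(1+|\log\theta|)$, because $\sigma_*hY\to0$. The definition of $N$ and \eqref{linear} give
\begin{equation}\label{interval}
\Big|\int_If\Big|+\Big|\int_I(g+\sigma_*f)\Big|\le C\eta e^{\ell y}\theta^{1/4}(1+|\log\theta|).
\end{equation}
By \eqref{linear}, every such subinterval of $[0,\delta]$ with $\theta\le1/2$ is admissible. Any part of an interval lying in $x<0$ may be discarded. This proves \eqref{holder}.

As $H_r(0)=0$, the Arzel\`a--Ascoli theorem gives the convergence. The definition of $\eta$ and \eqref{holder} give \eqref{normal}. If $\ell_\infty=0$, then for each fixed $y>0$ the interval $[x_*-hy,x_*+hy]\cap[0,\delta]$ is eventually admissible, and \eqref{interval} gives the square root bound. In case (A) we have $g=0$, so $H_1=H_0/\sigma_*\to0$.
\end{proof}

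From now on $\Lambda$ runs through this sequence.

\subsection{Laplace transform argument}
We study the entire functions
$$w_\Lambda(\xi)=\frac h\eta\,W(x_*,\sigma_*+\xi).$$
We first estimate them on the regular lines, and then between those lines. Fix $\vartheta$ with
$$a/2<\vartheta<\min\{2a/3,\ \pi/(2\tau_0)\}.$$
This is possible because $\tau_0<\pi/a$.

\begin{lem}\label{crude}
For $\zeta=\sigma_*+\xi\in\mathcal R$ and $x\in[0,\delta]$,
$$|\mu(x)|+|\nu(x)|\le e^{C\sigma}Ne^{\Phi(x)},\qquad|\Theta(x_*)|\le Ce^{\vartheta\sigma}E\le\varepsilon_\Lambda e^{\vartheta\re\xi},$$
where $\varepsilon_\Lambda:=Ch^{-4/3}E\to0$.
\end{lem}
\begin{proof}
If $\sigma\le4\Lambda/\alpha_-$, then $\beta/\lambda$ is nondecreasing on $[0,\delta]$, by the choice of $K$. Otherwise $\beta\ge ce^{2\Lambda}\ge\lambda$ on $[0,\delta]$. So for each $x$, either $\beta\le\lambda$ on $[0,x]$, or $\beta\ge\lambda$ on $[x,\delta]$.

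Let $p=m_1+m_2$, so that $\re p=\beta+O(\sigma)$. By \eqref{munu},
\begin{align*}
(\mu+Q)(x)&=-\int_0^x(pQ)(y)\,e^{\int_y^xp}\,dy\\
&=(\mu+Q)(\delta)\,e^{-\int_x^\delta p}+\int_x^\delta(pQ)(y)\,e^{-\int_x^yp}\,dy.
\end{align*}
Use the first formula in the first alternative and the second formula in the second. The exponential factor is then at most $e^{C\sigma}e^{\Phi(x)-\Phi(y)}$, with $y=\delta$ in the boundary term. By Lemma \ref{scale}, $|pQ|\le e^{C\sigma}Ne^{\Phi}$ and $|(\mu+Q)(\delta)|\le e^{C\sigma}\le e^{C\sigma}Ne^{\Phi(\delta)}$. This proves the bound for $\mu$.

Now let $p=n_1+n_2$. Then $\nu(x)=Q(x)-\int_0^x(pQ)(y)e^{-\int_y^xp}dy$. By \eqref{p}, $|\nu(x)|\le C\max_{[0,x]}|Q|$, which gives the bound for $\nu$.

Finally, write $\nu=(Q-\nu)'/p$ and integrate by parts. On $[0,x_*]$ we have $|\alpha_j-a|\le Cx_*$, so \eqref{p} and \eqref{Q} give
$$|\Theta(x_*)|\le C\sigma\,\frac{\max_{[0,x_*]}|Q|}{\min_{[0,x_*]}|p|}\le C\sigma^3e^{\sigma(a/2+Cx_*)}E\le Ce^{\vartheta\sigma}E.$$
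Since $a_*\to a$ and $\vartheta<2a/3$, we have $e^{\vartheta\sigma_*}\le h^{-4/3}$. Lemma \ref{scale}(c) gives $\varepsilon_\Lambda\le C\sigma_*^2h^{1/6}\to0$.
\end{proof}

For $\zeta=\sigma_*+\xi\in\mathcal R$ put
$$k=h\kappa_1(x_*,\zeta)=\pm e^{a_*\xi/2},\qquad\gamma=|2\re k-\ell|,\qquad R=e^{|\re\xi|}+1/\gamma.$$
For fixed $\xi$ we have $k\to k_\infty=\pm e^{a\xi/2}$, where the sign makes $\re k_\infty>0$. Define the holomorphic functions
$$J_r(k)=k^2\int_0^\infty e^{-2ky}D_r(y)\,dy,\qquad 2\re k>\ell_\infty,\quad r=0,1.$$

\begin{lem}\label{lines}\hfill
\begin{itemize}
\item[(a)] There is a fixed positive integer $q$ such that $|w_\Lambda(\xi)|\le CR^q\exp(\varepsilon_\Lambda e^{\vartheta\re\xi})$ whenever $\sigma_*+\xi\in\mathcal R$ and $\gamma\neq0$.
\item[(b)] If $\im\xi\in\mathcal T$ and $2\re k_\infty>\ell_\infty$, then $w_\Lambda(\xi)\to J_0(k_\infty)+\xi J_1(k_\infty)$.
\item[(c)] If $\xi$ is real and $4k_\infty<\ell_\infty$, then $\limsup|w_\Lambda(\xi)|\le C(1+|\xi|)k_\infty/\ell_\infty$.
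\end{itemize}
\end{lem}
\begin{proof}
Write $\Theta=\Theta(x_*)$. Suppose first that $R\ge h^{-1/10}$. Then $e^\sigma\le e^{\sigma_*}R\le R^C$. Also $hE/\eta=h^{3/4}\le1$ and $|\sinh\Theta|\le|\Theta|e^{|\Theta|}$. So \eqref{W} and Lemma \ref{crude} give $|w_\Lambda|\le e^{C\sigma}e^{|\Theta|}$, which proves (a) in this case.

Now suppose that $R<h^{-1/10}$. Then $\sigma\le C\sigma_*$ and $R^{-1}\le|k|\le R$. Let $Y'=\min\{Y,x_*/h\}$, and consider $x=x_*+hy$ with $-Y'\le y\le Y$. By \eqref{kappa} and Lemma \ref{scale}(c), $\log(\kappa_j(x)/\kappa_1(x_*))=O(\sigma_*^2h^{2/3})$. Together with Lemma \ref{wkb} and \eqref{B}, this gives
\begin{equation}\label{freeze}
hm_j,\ hn_j=k(1+O(h^{1/2})),\quad h^2B=k^2(1+O(h^{1/2})),\quad h^3B'=k^2O(h^{1/2}).
\end{equation}
Put $\tilde\mu=h^2\mu/\eta$, $\tilde\nu=h^2\nu/\eta$ and $H=H_0+\xi H_1$. In the variable $y$, \eqref{munu} reads
$$d\tilde\mu=h(m_1+m_2)\tilde\mu\,dy-h^2B\,dH,\qquad d\tilde\nu=-h(n_1+n_2)\tilde\nu\,dy+h^2B\,dH.$$
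Integrate the equation for $\tilde\nu$ from $-Y'$ to $0$. Integrate the equation for $\tilde\mu$ from $Y$ if $2\re k>\ell$, and from $-Y'$ otherwise. Since $|k|h^{1/2}Y\le h^{1/15}$, \eqref{freeze} gives
\begin{equation}\label{integrals}
\begin{aligned}
\tilde\nu(0)&=k^2\int_{-Y'}^0e^{2ky}(1+\chi)\,dH+o(1),\\
\tilde\mu(0)&=k^2\int_0^Ye^{-2ky}(1+\chi)\,dH+o(1)&&\text{if }2\re k>\ell,\\
\tilde\mu(0)&=-k^2\int_{-Y'}^0e^{-2ky}(1+\chi)\,dH+o(1)&&\text{if }2\re k<\ell.
\end{aligned}
\end{equation}
Here $\chi$ denotes various functions of $y$ with $\|\chi\|_{W^{1,\infty}}\le Ch^{1/15}$. The terms $o(1)$ are the contributions of the starting points. Such a term is zero if the starting point is $x=0$. Otherwise Lemma \ref{crude} and \eqref{linear} bound it by $e^{C\sigma}e^{-\gamma Y}\le h^{-C}\exp(-h^{-1/5})$, uniformly in $\xi$.

On an interval of length at most $1$, integration by parts gives $|\int v\,dH|\le2\|v\|_{W^{1,\infty}}\operatorname{osc}H$. Split each integral in \eqref{integrals} at the integers and use \eqref{holder}. The pieces decay like $e^{-\gamma|y|}$, so
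\begin{equation}\label{sum}
|\tilde\mu(0)|+|\tilde\nu(0)|\le C|k|^2(1+|k|)(1+|\xi|)(1+1/\gamma)+o(1).
\end{equation}
In \eqref{W} we have $|n_2-m_2|\le C\sigma_*$, and $h^2\varepsilon_\Lambda/\eta=Ch^{5/12}$. Hence
\begin{equation}\label{wmain}
w_\Lambda(\xi)=\frac{e^\Theta\tilde\nu(0)}{hP_2}+\frac{e^{-\Theta}\tilde\mu(0)}{hP_1}+O\big(h^{1/3}R^Ce^{|\Theta|}\big),\qquad hP_j=2k(1+o(1)).
\end{equation}
This completes the proof of (a).

For fixed $\xi$ as in (b) or (c), $R$ stays bounded and $\Theta\to0$. So \eqref{sum} and \eqref{wmain} give (c). In (b), the same splitting shows that the terms containing $\chi$ tend to zero. Integrating by parts, we find
$$\tilde\mu(0)+\tilde\nu(0)=2k^3\int_0^Ye^{-2ky}\big(H(y)-H(-y)\big)\,dy+o(1).$$
By \eqref{holder}, $|H_r(\pm y)|\le C(1+y)e^{\ell y}$ for $0\le y\le Y$. Dominated convergence and \eqref{wmain} give (b).
\end{proof}

The next lemma carries the estimate across the region containing the poles.

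\begin{lem}\label{strip}
A subsequence of $w_\Lambda$ converges locally uniformly on $\Sigma=\{|\im\xi|<3\tau_0\}$ to a holomorphic function $w$. Moreover $|w(\xi)|\le e^{C|\re\xi|}$ on $\Sigma$ when $|\re\xi|$ is large.
\end{lem}
\begin{proof}
On the line $\im\xi=\tau\in\mathcal T$ we have $\gamma=|c_\tau e^{a_*\xi/2}-\ell|$, where $c_\tau=2|\cos(a_*\tau/2)|e^{-ia_*\tau/2}$. Define the entire function
$$\Pi_\Lambda(\xi)=\prod_{\tau\in\mathcal T}\big(c_\tau e^{a_*\xi/2}-\ell\big)^q.$$
It cancels the factor $\gamma^{-q}$ in Lemma \ref{lines}(a). Thus
\begin{equation}\label{Pi}
\log|\Pi_\Lambda w_\Lambda|\le C\big(1+|\re\xi|+\varepsilon_\Lambda e^{\vartheta\re\xi}\big)
\end{equation}
whenever $\im\xi\in\mathcal T$ and $\re\xi\ge\sigma_0-\sigma_*$.

On the segment $\re\xi=\sigma_0-\sigma_*$, $|\im\xi|\le3\tau_0$, the point $\zeta$ lies in a fixed compact set. There \eqref{Q} gives $|Q|\le CE$ on $[0,x_*]$. The difference $v=\mathsf C_1-\mathsf C_2$ satisfies
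$$v'=\int_0^xV_1v+Q\mathsf C_2-\int_0^xQ\mathsf C_2',\qquad v(0)=0.$$
Gronwall's inequality gives $|v|+|v'|\le CE$ on $[0,x_*]$, and likewise for $\mathsf S_1-\mathsf S_2$. So $|W(x_*,\zeta)|\le CE$ and $|w_\Lambda|\le C$. Hence \eqref{Pi} holds on this segment too.

For $\sigma\ge\sigma_0$ and any $\tau$, we have $|V_j|\le Ce^{2\vartheta\sigma}$ on $[0,x_*]$. Therefore $|W(x_*,\zeta)|\le\exp(Ce^{\vartheta\sigma})$. We may now apply Lemma \ref{PL} to the three half-strips between the lines $\im\xi=-3\tau_0,-\tau_0,\tau_0,3\tau_0$. It gives \eqref{Pi}, with a larger $C$, for all $\xi\in\Sigma$ with $\re\xi\ge\sigma_0-\sigma_*$.

The functions $\Pi_\Lambda$ converge locally uniformly to an entire function $\Pi$. Each $c_\tau$ has a nonzero limit, so $|\Pi|\ge e^{-C|\re\xi|}$ for large $|\re\xi|$. By the maximum principle on small circles around the zeros of $\Pi$, the family $w_\Lambda$ is locally bounded on $\Sigma$. Montel's theorem gives $w$. Its bound follows from \eqref{Pi}, since $\varepsilon_\Lambda\to0$.
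\end{proof}

\subsection{Proof of Theorem \ref{main}}
In the limit the order is the constant $a$, and the values of $w$ on different sheets can be compared.

\begin{proof}[Proof of Theorem \ref{main}]
We derive a contradiction from \eqref{contra}. Let $\varpi=2\pi i/a$. By Lemma \ref{lines}(b) on the real axis and the identity theorem,
\begin{equation}\label{first}
w(\xi)=J_0(e^{a\xi/2})+\xi J_1(e^{a\xi/2})
\end{equation}
on the connected set $\{|\im\xi|<\pi/a,\ \re e^{a\xi/2}>1\}$. This set lies in $\Sigma$ because $\pi/a<3\tau_0$.

In case (A) we have $J_1=0$. Let $\im\xi=\tau_1$, with $\re\xi$ large. Since $\pi/a<\tau_1<3\pi/a$, \eqref{first} applies at $\xi-\varpi$. Also $k_\infty=-e^{a\xi/2}=e^{a(\xi-\varpi)/2}$. So Lemma \ref{lines}(b) gives $w(\xi)=w(\xi-\varpi)$. By the identity theorem this holds whenever both points lie in $\Sigma$. Put $Z_0=w$ and $Z_1=0$.

In case (B), apply Lemma \ref{lines}(b) on the lines $\im\xi=\pm2\pi/a$. For large real $\xi$ it gives
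$$w(\xi\pm\varpi)=w(\xi)\pm\varpi J_1(e^{a\xi/2}).$$
On the strip $-3\tau_0<\im\xi<3\tau_0-2\pi/a$ put
$$Z_1(\xi)=\frac{w(\xi+\varpi)-w(\xi)}{\varpi},\qquad Z_0(\xi)=w(\xi)-\xi Z_1(\xi).$$
Then $Z_r(\xi-\varpi)=Z_r(\xi)$ for large real $\xi$, and hence whenever both sides are defined.

In both cases $w=Z_0+\xi Z_1$, where $Z_0,Z_1$ are holomorphic and $\varpi$-periodic on a strip of width greater than $2\pi/a$ containing the real axis. So they are holomorphic functions of $e^{a\xi}\in\mathbb C\setminus\{0\}$. By the growth bound in Lemma \ref{strip}, they are Laurent polynomials in $e^{a\xi}$. For large real $\xi$ we have
$$Z_r(\xi)=J_r(e^{a\xi/2})=O(e^{a\xi/2}),$$
by \eqref{normal}. So no positive powers occur, and $w$ is a finite sum
\begin{equation}\label{finite}
w(\xi)=\sum_{l\ge0}(c_l+c_l'\xi)e^{-la\xi}.
\end{equation}

On the other hand, $w(\xi)\to0$ as $\xi\to-\infty$ along the real axis. If $\ell_\infty>0$, this follows from Lemma \ref{lines}(c). If $\ell_\infty=0$, then Lemma \ref{lines}(b) applies to every real $\xi$, and the square root bound in Lemma \ref{compact} gives $J_r(k)=O(k^{1/2})$ as $k\downarrow0$.

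Hence every coefficient in \eqref{finite} vanishes. Thus $Z_0=Z_1=0$, and $J_0=J_1=0$. By uniqueness of the Laplace transform, the continuous functions $D_0,D_1$ vanish. This contradicts \eqref{normal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ball}]
Let $\varrho$ be the radial variable, and let $\psi$ solve
$$(\varrho^{d-1}\psi_\varrho)_\varrho=\varrho^{d-1}V\psi,\qquad\psi(0)=1,\quad\psi_\varrho(0)=0.$$
It is entire in $\zeta$. Put $U=\psi/\psi(1)$. The proof of Lemma \ref{direct} applies in $H^2(\Omega)$ with $v=U-1$. By symmetry the flux does not depend on $z$. As in Lemma \ref{data}, the data determine $U_\varrho(1)=\int_0^1VU\varrho^{d-1}d\varrho$ for real $\zeta$. So the Wronskian of $\psi_1,\psi_2$ at $\varrho=1$ vanishes for all $\zeta$, and letting $\sigma\to-\infty$ gives $\inf\alpha_1=\inf\alpha_2$.

The substitution $x=\int_\varrho^1y^{1-d}dy$ turns the equation into $\psi''=\varrho^{2d-2}V\psi$ on $[0,\infty)$. This has the form \eqref{ode}, with the same order and with density $\varrho^{2d-2}\rho$. Both are piecewise Lipschitz on bounded intervals.

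To obtain Lemma \ref{wkb}, we need arbitrarily large starting points $X$ with $|\Gamma(X)|\le1$. Green's formula gives
$$-\psi'(X)\overline{\psi(X)}=\int_0^{\varrho(X)}\big(|\psi_\varrho|^2+V|\psi|^2\big)\varrho^{d-1}d\varrho.$$
Fix a regular $\tau$. For large $X$, the order is nearly constant on $[0,\varrho(X)]$. So $1/\kappa(X)$ and $V/\kappa(X)$ have positive real parts there, for all $\sigma$. Hence $\re(m(X)/\kappa(X))>0$, that is, $|\Gamma(X)|<1$.

Thus Lemmas \ref{wkb} and \ref{data} hold. The rest of the proof of Theorem \ref{main} takes place near the first point of disagreement and applies unchanged.
\end{proof}

\section{Concluding remark and future work}
We have shown that one flux trace determines a piecewise Lipschitz order without any ordering of the candidates. For a smaller range of orders it determines the density as well.

The bounds on $\sup\alpha/\inf\alpha$ enter only through the choice of $\tau_0$ and $\tau_1$. They make the strip $\Sigma$ wider than one period $2\pi/a$ for one unknown function, and wider than two periods for two. We do not know whether they are necessary. Our proof also needs Lipschitz pieces, so it does not cover the merely measurable coefficients that \cite{HJK2} treats under the monotonicity condition. Since the argument is by contradiction, it gives no stability estimate. These questions, and general non-radial orders in higher dimensions, are left for future work.

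\end{document}
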